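# On Girth and Slow Mixing of Glauber Dynamics for Two-Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the mixing time of Glauber dynamics on the girth of a $d$-regular graph is studied for the hard-core model, the Ising model with an external field, and general two-spin systems. Whenever the associated tree recursion has three fixed points, the relaxation time is shown to be at least doubly exponential in the girth. The bound holds on every $d$-regular graph, assumed bipartite when the system is antiferromagnetic. Neither randomness nor global expansion is required. It follows that on every sequence of $d$-regular bipartite graphs with $n$ vertices and girth $\omega(\log\log n)$, the hard-core dynamics mixes in polynomial time if and only if the fugacity is at most the uniqueness threshold of the tree. Cage graphs are used to show that both the doubly exponential growth and the scale $\log\log n$ are of the right order.

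**Index Terms:** Glauber dynamics, hard-core model, Ising model, girth, Moore bound, metastability

## I. Introduction

Glauber dynamics is the basic Markov chain for sampling from a spin system. At each step it picks a random vertex and resamples its spin given all the others. On graphs of degree $d$, its speed is closely tied to the phase transition of the same system on the infinite $d$-regular tree. For the hard-core model this transition occurs at the fugacity
$$\lambda_c(d)=(d-1)^{d-1}/(d-2)^d .$$

Below the transition, the problem is solved for every graph. Weitz [1] proved decay of correlations for $\lambda<\lambda_c(d)$ on all graphs of maximum degree $d$. Chen, Liu and Vigoda [2] showed that the mixing time is then $O(n\log n)$, and Chen, Chen, Yin and Zhang [3] showed that it is still polynomial at $\lambda_c(d)$. Mossel and Sly [4] proved the $O(n\log n)$ bound for the ferromagnetic Ising model at inverse temperature $J$ when $(d-1)\tanh J<1$.

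Above the transition, much less is known about an individual graph. Finite trees of bounded degree always mix in polynomial time [5]. Dyer, Frieze and Jerrum [6] proved slow mixing of the hard-core dynamics on random regular bipartite graphs for $\lambda=1$ and $d\ge6$. Mossel, Weitz and Wormald [7] reached fugacities just above $\lambda_c(d)$, and attributed the contrast with trees to the expansion of random graphs. Their second moment analysis was extended to all $\lambda>\lambda_c(d)$ by Galanis, Štefankovič and Vigoda [8]. Gerschenfeld and Montanari [9] treated the Ising model on random graphs.

The known results for deterministic regular graphs of general structure assume expansion. Galvin and Tetali [10] proved slow mixing on bipartite expanders of large degree when the fugacity is sufficiently large, and Geisler *et al.* [11] treated the antiferromagnetic Ising model on such graphs. Hadas and Peled [12] obtained long-range order from expansion at fugacities of order $(\log d)/d$, whereas $\lambda_c(d)\sim e/d$. The results closest to ours are those of Montanari, Mossel and Sly [13] and of Sly and Sun [14]. They reach the tree threshold, and show that on locally tree-like *expanders* the Gibbs measure splits into the two extremal tree phases. These are limit theorems and give no rate.

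To our knowledge, it has remained open whether large girth alone forces slow mixing down to the tree threshold. We show that it does. Throughout the interior of the non-uniqueness region, every $d$-regular graph of large girth $g$ (bipartite in the antiferromagnetic case) has relaxation time at least $\exp(e^{cg})$.

The proof has two parts: (a) we detect droplets of the wrong phase by belief propagation messages computed from distant spins, and show that a wrong message is doubly exponentially unlikely on a tree; and (b) we condition on the absence of large droplets, and use the Moore bound to show that the region around a droplet is nearly a tree. The conditioning is on an increasing event, so the FKG inequality lets us discard it in the estimate.

Several ingredients have precedents. The Moore bound for irregular graphs is due to Alon, Hoory and Linial [15]. Chilappagari *et al.* [16] applied it to small subgraphs in order to obtain decoding guarantees from girth, and Lemma 1 uses it in the same way. The resulting sparsity condition also appears in percolation [17]. Conditioning on the absence of large droplets is standard in metastability [18]. Concentration of messages in the plus phase of a tree was used by Martinelli, Sinclair and Weitz [19], and such messages also appear in the work of Li and Sly [20] on random regular graphs.

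Section II fixes notation and describes the tree recursion. Section III bounds the probability of a wrong message on a tree. Section IV contains the main theorem and its corollaries. Section V derives upper bounds from cage graphs, and Section VI lists some remaining questions.

## II. Preliminaries

### A. Graph Theory Notation

Graphs are finite and simple, $n$ is the number of vertices, and $d\ge3$ is fixed. The set of vertices within distance $t$ of a set $S$ is $B(S,t)$. In a $d$-regular graph, $|B(v,t)|\le d^{t+1}$. The *cycle rank* of a connected graph is the number of edges outside a spanning tree.

For a directed edge $u\to v$, the *branch* $T_t(u\to v)$ consists of the vertices reached from $u$ by non-backtracking walks of length at most $t$ whose first step is not to $v$. If the girth exceeds $2t+2$, it is a tree of depth $t$ rooted at $u$.

**Theorem 1** ([15]). *A graph of average degree at least $x\ge2$ and girth at least $g$ has at least $n_0(x,g)$ vertices, where*
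$$n_0(x,2r)=2\sum_{i=0}^{r-1}(x-1)^i,\qquad n_0(x,2r+1)=1+x\sum_{i=0}^{r-1}(x-1)^i .$$

In particular, $n_0(x,g)>(x-1)^{g/2-1}$.

**Definition 1.** A graph is *$(m,\varepsilon)$-sparse* if every connected induced subgraph with $j\le m$ vertices has cycle rank at most $\varepsilon j$.

**Lemma 1.** *A graph of girth $g\ge2/\varepsilon$ is $(m,\varepsilon)$-sparse for $m=(1+\varepsilon)^{g/2-1}$.*

*Proof.* Suppose that a connected subgraph with $j$ vertices has cycle rank greater than $\varepsilon j$. It contains a cycle, so $j\ge g\ge2/\varepsilon$. It therefore has more than $j-1+\varepsilon j\ge(1+\varepsilon/2)j$ edges. Theorem 1 with $x=2+\varepsilon$ gives $j>m$. ∎

### B. Two-Spin Systems and Glauber Dynamics

Fix $\beta\ge0$ and $\gamma,\lambda>0$ with $\beta\gamma\ne1$. The Gibbs measure on a graph $G=(V,E)$ is
$$\mu(\sigma)\propto\prod_{v\in V}\lambda^{\sigma_v}\prod_{uv\in E}A(\sigma_u,\sigma_v),\qquad\sigma\in\{0,1\}^V,$$
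where $A(1,1)=\beta$, $A(0,0)=\gamma$ and $A(0,1)=A(1,0)=1$. The system is *ferromagnetic* if $\beta\gamma>1$ and *antiferromagnetic* if $\beta\gamma<1$. The hard-core model has $\beta=0$ and $\gamma=1$. The Ising model has $\beta=\gamma=e^{2J}$, and its external field is zero when $\lambda=1$.

**Definition 2.** A graph is *admissible* if it is $d$-regular and, in the antiferromagnetic case, bipartite.

Let $P$ be the transition matrix of the discrete-time Glauber dynamics on the support of $\mu$. Write $t_{\rm rel}$ for the inverse of its spectral gap and $t_{\rm mix}$ for its mixing time to total variation distance $1/4$. For a set $\mathcal A$ of configurations, let
$$Q(\mathcal A)=\sum_{\sigma\in\mathcal A,\ \sigma'\notin\mathcal A}\mu(\sigma)P(\sigma,\sigma').$$
We use the standard bounds [21, Ch. 12–13]
$$t_{\rm rel}\ge\frac{\mu(\mathcal A)(1-\mu(\mathcal A))}{Q(\mathcal A)},\qquad (t_{\rm rel}-1)\ln2\le t_{\rm mix}\le\Big\lceil t_{\rm rel}\ln\frac4{\min_\sigma\mu(\sigma)}\Big\rceil. \tag{1}$$

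### C. The Tree Recursion

The *field* at a vertex is the logarithm of the odds of spin $1$. If the $d-1$ subtrees below a vertex have fields $y_1,\dots,y_{d-1}$ at their roots, then the field at that vertex is
$$\ln\lambda+\sum_{i=1}^{d-1}\psi(y_i),\qquad\psi(y)=\ln\frac{\beta e^y+1}{e^y+\gamma}. \tag{2}$$
A vertex pinned to $1$ has field $+\infty$, and one pinned to $0$ has field $-\infty$. Put $f(y)=\ln\lambda+(d-1)\psi(y)$ and $\Phi=f\circ f$. The map $\Phi$ is increasing.

**Definition 3.** The system is in the *coexistence region* if $\Phi$ has at least three fixed points.

For antiferromagnetic systems this is the whole non-uniqueness region of the $d$-regular tree. For the hard-core model it is $\lambda>\lambda_c(d)$ [22]. For ferromagnetic systems it is the interior of the non-uniqueness region, which at zero field is $(d-1)\tanh J>1$. Coexistence is assumed from now on.

The function $\psi$ is bounded above, and it is bounded below on every set that is bounded above. Hence there is a compact interval $I$ with two properties:

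- two levels of (2) take arbitrary inputs into $I$;
- one level of (2) takes inputs in $I$ into $I$.

Differentiation gives
$$\psi'(y)=\frac{\beta\gamma-1}{q(y)},\qquad q(y)=\beta e^y+1+\beta\gamma+\gamma e^{-y}.$$
Thus $|\psi'|\le\rho$ on $I$ for some $\rho<1$.

**Lemma 2.** *$\Phi$ has exactly three fixed points $y_-<y_0<y_+$. The function $\Phi(y)-y$ is positive on $(-\infty,y_-)\cup(y_0,y_+)$ and negative on $(y_-,y_0)\cup(y_+,\infty)$.*

*Proof.* Since $q>q''\ge|q'|$ and $q''>0$, we have $2qq''>(q')^2$. So $|f'|^{-1/2}$ has positive second derivative, which means that $f$ has negative Schwarzian derivative. This property is preserved by composition, so $(\Phi')^{-1/2}$ is strictly convex.

By Rolle's theorem, $\Phi'=1$ at two points. By strict convexity, $\Phi'>1$ between them and $\Phi'<1$ outside. Hence $\Phi(y)-y$ decreases, then increases, then decreases, and the claim follows. ∎

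### D. Phases and Messages

A *phase* is an assignment of signs $s_u\in\{+,-\}$ to the vertices. In the ferromagnetic case all signs are equal. In the antiferromagnetic case the two sides of a fixed bipartition have opposite signs. There are two phases, $s$ and $-s$.

In a given phase, spins and fields are ordered in the usual way at vertices of sign $+$, and in the reverse way at vertices of sign $-$. We write $\preceq$ for this order and for the product order on configurations. The recursion (2) is increasing for $\preceq$.

Each edge weight is log-supermodular for $\preceq$. Hence $\mu$, conditioned on the spins of any set of vertices, satisfies the FKG inequality [23]: an increasing event and a decreasing event are non-positively correlated.

Fix *thresholds* $a_+\in(y_0,y_+)$ and $a_-\in(y_-,y_0)$. In the antiferromagnetic case take $a_-=f(a_+)$. This is possible because $f$ then reverses the order of the three fixed points.

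**Definition 4.** A field $y$ at a vertex $u$ is *good* if $y\succeq a_{s_u}$, and *bad* otherwise.

*Notes:*

1. Good inputs to (2) give a good output. In the ferromagnetic case, $f(a_+)>a_+$ and $f(a_-)<a_-$ by Lemma 2. In the antiferromagnetic case, $f(a_+)=a_-$ and $f(a_-)=\Phi(a_+)>a_+$.
2. Let $l_t$ be the output at $u$ of $t$ levels of (2) when all inputs equal their thresholds. Let $h_t$ be the output when all inputs are $\preceq$-maximal. By Lemma 2, both converge to $y_{s_u}$, and $h_t\succeq y_{s_u}\succ a_{s_u}$.
3. No field is good in both phases, because $a_-<a_+$.

**Definition 5.** The *message* $M_t(u\to v)$ of a configuration $\sigma$ is the field at $u$ computed by (2) on $T_t(u\to v)$, with the vertices at depth $t$ pinned to their spins in $\sigma$.

The message is an increasing function of $\sigma$, and it lies in $I$ when $t\ge2$.

Throughout, $K$ denotes a sufficiently large constant depending only on $d,\beta,\gamma,\lambda$.

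## III. Messages on Trees

This section shows that bad messages are very unlikely on a tree whose boundary fields are all good.

**Definition 6.** Let $D$ be a finite tree of maximum degree at most $d$, with a phase. Attach half-edges so that every vertex has degree $d$. Give each half-edge an *input* in $I$ that would be good at a neighbor of its endpoint. A *good tree measure* $\nu$ is the Gibbs measure on $D$ with an additional factor $e^{\sigma_v\psi(y)}$ for each half-edge at $v$ with input $y$.

For a directed edge $u\to v$ of $D$, let $y(u\to v)$ be the field at $u$ after the edge $uv$ is cut. By Note 1 and induction, every such field is good and lies in $I$. Consequently, under $\nu$, each vertex takes each spin with probability at least $1/K$. Also, given all the other spins, a vertex has spin $0$ with probability at least $1/K$. The last statement holds for $\mu$ as well.

**Lemma 3.** *Let $\nu$ be a good tree measure, and let the events $E_1,\dots,E_j$ depend on vertex-disjoint subtrees of $D$. Then $\nu(E_1\cap\dots\cap E_j)\le K^j\prod_i\nu(E_i)$.*

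*Proof.* Root $D$, and number the subtrees in order of the depth of their top vertices. Since the subtrees are connected and disjoint, none of the first $i-1$ contains a descendant of the top vertex of the $i$th. Let $z$ be the parent of that vertex. By the Markov property,
$$\nu(E_i\mid E_1\cap\dots\cap E_{i-1})\le\max_{b\in\{0,1\}}\nu(E_i\mid\sigma_z=b)\le K\nu(E_i).\qquad∎$$

Let $p_t$ be the supremum of $\nu(M_t(u\to v)\text{ is bad})$. It is taken over both phases, all good tree measures, and all directed edges such that every vertex at depth less than $t$ in $T_t(u\to v)$ has degree $d$ in $D$.

**Lemma 4.** *For every constant $C$, $\ d^{Ct}p_t\to0$ as $t\to\infty$.*

*Proof.* We first show that $p_t\to0$. Cut the edge $uv$, and let $\nu'$ be the resulting measure on the side of $u$. The marginal of $\nu$ on that side is $\nu'$ reweighted by $e^{\sigma_u\psi(y(v\to u))}$, so it is at most $K\nu'$.

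Let $\pi(y)$ be the probability of the $\preceq$-larger spin at $u$ when the field is $y$. Conditioning on the spins at depth $t$ gives
$$\mathbb E_{\nu'}\,\pi(M_t(u\to v))=\pi(y(u\to v))\ge\pi(l_t).$$
On the other hand, $M_t(u\to v)\preceq h_t$ always holds. Markov's inequality and Note 2 yield
$$\nu'(M_t(u\to v)\text{ is bad})\le\frac{\pi(h_t)-\pi(l_t)}{\pi(h_t)-\pi(a_{s_u})}\longrightarrow0 .$$

Next, consider $r$ levels of (2) with inputs in $I$, of which at most one is bad. Replace the bad input by its threshold. The output is then $\succeq l_r$, and the replacement changes it by at most $|I|\rho^r$. Since $l_r\to y_{s_u}\succ a_{s_u}$, we can fix $r$ so that the original output is always good.

For $t\ge r+2$, a bad message $M_t$ therefore requires two bad messages $M_{t-r}$ on disjoint sub-branches. By Lemma 3,
$$p_t\le d^{2r}K^2p_{t-r}^2 .$$
So the numbers $b_t=d^{2r}K^2p_t$ satisfy $b_t\le b_{t-r}^2$ and tend to zero. Hence $b_t\le\exp(-c\,2^{t/r})$ for some $c>0$ and all large $t$. ∎

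## IV. Girth, Sparsity and Slow Mixing

We begin by fixing the constants and defining the set of configurations that the dynamics is slow to leave.

### A. Definitions

By Lemma 4, we may fix $R\ge2$ such that
$$d^{28R+2}\,(dK^5p_R)^{1/2}\le\frac1{100}. \tag{3}$$
Put $\varepsilon=d^{-9R-4}/4$. Let $G$ be an admissible $(m,\varepsilon)$-sparse graph with $m\ge1/\varepsilon$. Its girth is then at least $1/\varepsilon>2R+2$, so messages of depth $R$ are defined. Put $k=\lfloor m/d^{9R}\rfloor$, and fix a phase.

**Definition 7.** A vertex $u$ is *bad* in $\sigma$ if $M_R(u\to v)$ is bad for some neighbor $v$. Two bad vertices are *linked* if their distance is at most $8R$. A *droplet* is a connected component of the set of bad vertices under this relation.

**Definition 8.** $\mathcal A$ is the set of configurations in which every droplet has at most $k$ vertices.

*Notes:*

1. Raising a configuration can only shrink the set of bad vertices. Hence $\mathcal A$ is increasing.
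2. The $\preceq$-maximal configuration has positive weight and no bad vertex. Hence $\mu(\mathcal A)>0$.

### B. The Main Theorem

**Theorem 2.** *Let $d\ge3$, and let the two-spin system be in the coexistence region. There are positive constants $\varepsilon,c,m_0,c',g_0$, depending only on $d,\beta,\gamma,\lambda$, with the following properties.*

*(a) Every admissible $(m,\varepsilon)$-sparse graph with $m\ge m_0$ has $t_{\rm rel}\ge e^{cm}$.*

*(b) Every admissible graph of girth $g\ge g_0$ has $t_{\rm rel}\ge\exp(e^{c'g})$.*

*Proof.* Part (b) follows from part (a) and Lemma 1, so we prove (a).

Call a nonempty set $S\subseteq V$ a *skeleton* if

- $|S|\le k$;
- its vertices are at pairwise distance greater than $3R$;
- it is connected when vertices at distance at most $14R$ are joined.

Given a skeleton $S$, put
$$D=B(S,7R),\qquad U=B(S,8R+1).$$
Both sets induce connected subgraphs, and $|U|\le d^{8R+2}|S|\le m$.

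Fix a spanning tree of $G[D]$ and extend it to a spanning tree $\mathcal T$ of $G[U]$. Call the other edges of $G[U]$ *extra*, and let $X$ be the set of their endpoints. By sparsity,
$$|B(X,R+1)|\le2\varepsilon\,d^{8R+2}|S|\cdot d^{R+2}=|S|/2. \tag{4}$$
Call a vertex *clean* if it is not in $B(X,R)$.

Let $w\notin D$ be clean and adjacent to $v\in D$. Then $B(w,R)\subseteq U$, and no extra edge meets $B(w,R)$. So $v$ is the only neighbor of $w$ in $D$, and $T_R(w\to v)$ lies in the component of $\mathcal T-wv$ that avoids $D$. These components are disjoint for distinct $w$.

Let $\Lambda$ consist of $D$ and the vertices at depth less than $R$ in these branches. The vertices at depth $R$ lie outside $\Lambda$, and so do the neighbors of $D$ that are outside $D$ and not clean.

A configuration $\tau$ on $V\setminus\Lambda$ thus determines $M_R(w\to v)$ for every clean $w$ as above. Call $\tau$ *favorable* if all these messages are good. Let $E_S$ be the event that every clean vertex of $S$ is bad. This event is decreasing and depends only on the spins in $D$.

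**Lemma 5.** *If $\tau$ is favorable and $\mu(\tau)>0$, then $\mu(E_S\mid\tau)\le(dK^5p_R)^{|S|/2}$.*

*Proof.* Sum out the spins in $\Lambda\setminus D$. The law of $\sigma_D$ given $\tau$ is then proportional to the Gibbs weight on $G[D]$ times one factor for each edge $wv$ with $w\notin D$ and $v\in D$. This factor is $e^{\sigma_v\psi(M_R(w\to v))}$ if $w$ is clean, and $A(\sigma_v,\tau_w)$ otherwise. Call the resulting weight $W'$.

Let $\nu$ be the following good tree measure on the spanning tree of $G[D]$, and let $W$ be its weight. A half-edge coming from a clean $w\notin D$ receives the input $M_R(w\to v)$. Every other half-edge receives the threshold as its input.

Let $Z\subseteq D$ be the set of endpoints of these other half-edges. Each vertex of $Z$ is in $X$ or is adjacent to a vertex that is not clean. By (4), $|Z|\le|S|/2$.

The ratio $W'/W$ is a product of at most $2d|Z|$ factors, all involving only spins in $Z$. Each factor is bounded above by a constant. Each is also bounded below by a positive constant when all spins in $Z$ are $0$. Hence
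$$W'\le K^{|Z|}W\ \text{ everywhere},\qquad W'\ge K^{-|Z|}W\ \text{ on }\{\sigma_Z=0\}.$$
Moreover, $\nu(\sigma_Z=0)\ge K^{-|Z|}$. Normalizing the two weights gives
$$\mu(\sigma_D\mid\tau)\le K^{3|Z|}\nu(\sigma_D)\le K^{2|S|}\nu(\sigma_D).$$

By (4), at least half of the vertices of $S$ are clean. For a clean $u\in S$, every branch $T_R(u\to v)$ is the same in $G$ and in the spanning tree of $G[D]$. Branches at distinct vertices of $S$ are disjoint.

Take a union bound over the choice of a bad message at each clean vertex, and apply Lemma 3. Since $dKp_R\le1$, this gives $\nu(E_S)\le(dKp_R)^{|S|/2}$, and the lemma follows. ∎

We now pass from a fixed skeleton to an arbitrary droplet.

**Lemma 6.** *For every vertex $v$ and every $j\ge1$,*
$$\mu(v\text{ lies in a droplet with at least }j\text{ vertices}\mid\mathcal A)\le\tfrac{100}{99}\cdot100^{-\lceil j/d^{3R+1}\rceil}.$$

*Proof.* Let $\sigma\in\mathcal A$, and let $C$ be a droplet containing $v$ with $|C|\ge j$. Choose a maximal set $S\subseteq C$ that contains $v$ and has pairwise distances greater than $3R$. Then $C\subseteq B(S,3R)$. It follows that $|S|\ge j/d^{3R+1}$ and that $S$ is a skeleton.

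Every vertex of $S$ is bad, so $\sigma\in E_S$. Now let $w\notin D$ be adjacent to $D$. Then $w$ is within distance $7R+1\le8R$ of $C$, but is not in $C$. Since $C$ is a whole droplet, $w$ is not bad. Hence the restriction of $\sigma$ to $V\setminus\Lambda$ is favorable.

The event $\mathcal A$ is increasing and $E_S$ is decreasing. By the FKG inequality and Lemma 5,
$$\sum_{\tau\text{ favorable}}\mu(\tau)\,\mu(E_S\cap\mathcal A\mid\tau)\le\sum_{\tau\text{ favorable}}\mu(\tau)\,\mu(E_S\mid\tau)\,\mu(\mathcal A\mid\tau)\le(dK^5p_R)^{|S|/2}\mu(\mathcal A).$$

A skeleton of size $i$ containing $v$ is traced out by a walk from $v$ with $2(i-1)$ steps, each of length at most $14R$. So there are at most $d^{(28R+2)i}$ such skeletons. By (3), their total contribution is at most $100^{-i}\mu(\mathcal A)$. Summing over $i\ge j/d^{3R+1}$ completes the proof. ∎

**Lemma 7.** *There is $c>0$ such that $Q(\mathcal A)\le\frac13e^{-cm}\mu(\mathcal A)$ for all sufficiently large $m$.*

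*Proof.* Suppose that $\sigma\in\mathcal A$, and that changing the spin at $z$ creates a droplet $C^*$ with more than $k$ vertices. Only vertices of $B(z,R)$ can change their status, so $C^*$ meets $B(z,R)$.

From any vertex of $C^*\setminus B(z,R)$, follow links within $C^*$ until just before entering $B(z,R)$. This shows that the vertex belongs to a droplet of $\sigma$ that meets $B(z,9R)$. Hence some vertex of $B(z,9R)$ lies in a droplet of $\sigma$ with at least $(k-d^{R+1})/d^{9R+1}$ vertices.

The dynamics selects each $z$ with probability $1/n$. By Lemma 6,
$$Q(\mathcal A)\le2d^{9R+1}\cdot100^{-(k-d^{R+1})/d^{12R+2}}\,\mu(\mathcal A).$$
Since $k=\lfloor m/d^{9R}\rfloor$, the claim follows. ∎

It remains to choose the phase so that $\mathcal A$ is not too large. Let $\mathcal A^+$ and $\mathcal A^-$ be the sets defined by the two phases. No message is good in both phases, so a fixed vertex is always bad in at least one of them.

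Lemma 6 with $j=1$ now gives $\mu(\mathcal A^+\cap\mathcal A^-)\le2/99$. Therefore $\mu(\mathcal A^+)+\mu(\mathcal A^-)\le1+2/99$, and one of the two sets has measure at most $2/3$. Applying (1) and Lemma 7 to that set gives $t_{\rm rel}\ge e^{cm}$. ∎

**Corollary 1.** *Let $(G_n)$ be any sequence of $d$-regular bipartite graphs with $n$ vertices and girth $\omega(\log\log n)$. The Glauber dynamics of the hard-core model on $G_n$ mixes in polynomial time if and only if $\lambda\le\lambda_c(d)$. For $\lambda>\lambda_c(d)$, its mixing time is $\exp((\log n)^{\omega(1)})$.*

*Proof.* The upper bounds are those of [2] and [3]. The lower bound follows from Theorem 2(b) and (1). ∎

**Corollary 2.** *Let $(G_n)$ be any sequence of $d$-regular graphs with $n$ vertices and girth $\omega(\log\log n)$. For the ferromagnetic Ising model with zero field, $t_{\rm mix}=O(n\log n)$ if $(d-1)\tanh J<1$, and $t_{\rm mix}$ is superpolynomial if $(d-1)\tanh J>1$. In the latter case it remains superpolynomial for every external field in the interior of the non-uniqueness region.*

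*Proof.* Combine [4] with Theorem 2(b) and (1). ∎

*Remarks:*

1. On admissible graphs of girth $\Omega(\log n)$, such as the Ramanujan graphs of Lubotzky, Phillips and Sarnak [24], Theorem 2 gives $t_{\rm mix}\ge\exp(n^{\Omega(1)})$ throughout the coexistence region.
2. Lemma 7 holds for both phases. In particular, the phase opposed by an external field is also metastable.
3. Consider any chain that is reversible for $\mu$ and changes at most $\ell$ spins per step. The proof of Lemma 7 shows that leaving $\mathcal A$ requires a droplet of size $\Omega(m/\ell)$, provided $m/\ell$ is large. A union bound over all vertices then gives $t_{\rm rel}\ge e^{\Omega(m/\ell)}/n$.
4. Local tree structure without bipartiteness is not enough in the antiferromagnetic case. On random regular graphs of large degree, the hard-core dynamics mixes rapidly well beyond $\lambda_c(d)$ [25].

## V. Cage Graphs and Upper Bounds

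In this section we show that the order of growth in Theorem 2 cannot be improved. A *$(d,g)$-cage* is a smallest $d$-regular graph of girth $g$. By the theorem of Erdős and Sachs [26], it has at most $4d^g$ vertices. Its bipartite double cover $H_g$ is admissible, has girth at least $g$, and has $N\le8d^g$ vertices.

**Theorem 3.** *Fix $d\ge3$ and a two-spin system in the coexistence region.*

*(a) The least value of $\ln\ln t_{\rm rel}$ over admissible graphs of girth at least $g$ is $\Theta(g)$.*

*(b) There are arbitrarily large admissible graphs of girth $\Omega(\log\log n)$ on which the dynamics mixes in polynomial time.*

*Proof.* Start the dynamics on $H_g$ from any configuration. With probability $N!/N^N\ge e^{-N}$, the first $N$ steps select every vertex once. Each update chooses spin $0$ with probability at least $1/K$. So the all-zero configuration is reached at time $N$ with probability at least $(eK)^{-N}$.

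It follows that the second eigenvalue $\theta$ satisfies $\theta^N\le1-(eK)^{-N}$. Hence $t_{\rm rel}(H_g)\le N(eK)^N$. Together with Theorem 2(b), this proves (a).

For (b), take $2^N$ disjoint copies of $H_g$. Then $n=N2^N$, so $g=\Omega(\log\log n)$. The dynamics is a product chain, with relaxation time $2^Nt_{\rm rel}(H_g)=n^{O(1)}$. Every configuration in the support has probability $e^{-O(n)}$ or more, so (1) gives $t_{\rm mix}=n^{O(1)}$. ∎

*Remark:* For fixed parameters, Theorem 2 gives superpolynomial mixing time once $g\ge C\log\log n$ with $C$ large enough. By Theorem 3, this fails when $C$ is small. The girth needed to force slow mixing is therefore $\Theta(\log\log n)$.

## VI. Concluding Remarks

We showed that coexistence on the tree forces a bottleneck on every admissible graph of large girth. The only geometric property used beyond admissibility is that sets of size exponential in the girth are nearly forests. For the hard-core model on regular bipartite graphs of girth $\omega(\log\log n)$, the tree threshold is thus the exact mixing threshold of each graph sequence, and not only of the worst one.

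The constant $c'$ in Theorem 2 is small, and our proof does not bound it away from zero near the boundary of the coexistence region. For the hard-core model and the zero-field Ising model, the Moore bound suggests that the relaxation time is at least $\exp((d-1)^{(1/2-o(1))g})$. Proving this would require control of droplets that are far from being trees. The boundary of the ferromagnetic non-uniqueness region, where $\Phi$ has exactly two fixed points, is not covered. Irregular graphs, and systems with no monotone order such as the Potts model, also remain open.
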